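\documentclass[3p,times]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\da}{\partial_a}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\intrp}{\int_0^\infty}

\begin{document}

\begin{frontmatter}

\title{Elastic linkages and their friction limit:\\ a short proof by monotonicity for a fourth order equation with delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent\textbf{(English)} We give a short, self-contained proof of the two main theorems of Mili\v{s}i\'c and Souplet on a fourth order equation with delay arising in cell motility. These cover global well-posedness, continuity in the memory scale $\e$, convergence to a steady state, the limit $\e\to0$, and the persistence of affine limits. We first invert the whole nonlinear elliptic operator, which yields global solutions directly. We then observe that a time average of the solution behaves like a Yosida approximation of the limiting gradient flow. A single Cauchy estimate constructs that flow and proves strong convergence to it. The argument also removes three hypotheses on the kernel, including a coercivity condition, and the admissible range of $\e$ no longer depends on the data.

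\vspace{1em}

\noindent\textbf{(Français)} Nous donnons une démonstration courte et autonome des deux théorèmes principaux de Mili\v{s}i\'c et Souplet sur une équation à retard du quatrième ordre issue de la motilité cellulaire. L'inversion de l'opérateur elliptique non linéaire fournit directement des solutions globales. Une moyenne en temps de la solution se comporte ensuite comme une approximation de Yosida du flot de gradient limite, et une seule estimation de Cauchy donne ce flot ainsi que la convergence forte. Trois hypothèses sur le noyau deviennent inutiles, et les valeurs admissibles de $\e$ ne dépendent plus des données.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns a model for the adhesion of a crawling cell to its substrate. In the description of the lamellipodium developed in \cite{OSS,OS}, actin filaments are held by elastic linkages which continually break and form again. The force on a filament therefore depends on its past positions. When the lifetime $\e$ of the linkages is small and their stiffness is of order $1/\e$, this force formally becomes a friction. The limit was justified for a single adhesion point in \cite{MO1}, for a delayed heat equation in \cite{MO2}, and for delayed harmonic maps in \cite{Mi}.

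Mili\v{s}i\'c and Souplet \cite{MS} treated a filament which resists bending and whose extension is penalized by a double-well potential. They described its behavior both as $t\to\infty$ and as $\e\to0$. Their proof, the only one known to us, uses $L^q$ estimates for a linear resolvent, a local theory with a continuation criterion, elliptic functions, compactness from third order estimates, and maximal parabolic regularity. Our purpose is to prove their two main theorems without these tools. No result of \cite{MS} is assumed. The ideas taken from that paper and from other sources are identified in Section~\ref{SecIdeas}.

\subsection{The model}

Let $I=(0,L)$ and $F(\xi)=(\xi^2-1)^2$. Primes on functions of $s\in I$ denote derivatives in $s$. Given a density $\rho(s,a)$ of linkages of age $a$, and past positions $z_p$, the position $z=z_\e(s,t)\in\R$ is meant to minimize, at each time $t$,
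\begin{equation}\label{Et}
\cE_t(w)=\Phi(w)+\frac1{2\e}\int_I\intrp\bigl(w(s)-z(s,t-\e a)\bigr)^2\rho(s,a)\,da\,ds,
\qquad
\Phi(w)=\int_I\Bigl(\frac12|w''|^2+F(w')\Bigr)ds.
\end{equation}
Put $H=L^2(I)$ and $V=H^2(I)$, so that $V\subset H\subset V^*$. The derivative $A:V\to V^*$ of $\Phi$ and the delay operator are given by
\[
\langle Aw,v\rangle=\int_I\bigl(w''v''+F'(w')v'\bigr)ds,
\qquad
\cL_\e[z](s,t)=\frac1\e\intrp\bigl(z(s,t)-z(s,t-\e a)\bigr)\rho(s,a)\,da.
\]
The problem studied in \cite{MS} is the Euler--Lagrange equation
\begin{equation}\label{P}
\cL_\e[z](t)+Az(t)=0\ \text{ in $V^*$ for a.e. }t>0,\qquad z(t)=z_p(t)\ \text{ for }t<0.
\end{equation}
For $f\in H$, integration by parts shows that $Aw=f$ is equivalent to
\[
w\in H^4(I),\qquad w''''-(F'(w'))'=f\ \text{ in }I,\qquad w''=w'''-F'(w')=0\ \text{ on }\partial I.
\]
Thus weak and strong formulations agree for all the problems below.

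\subsection{Assumptions and notation}

The scalar product and norm of $H$ are written $(\cdot,\cdot)$ and $\|\cdot\|$, the norm of $L^p(I)$ is $\|\cdot\|_p$, and $\|v\|_V^2=\|v\|^2+\|v''\|^2$. The kernel $\rho$ is a bounded, nonnegative, measurable function on $I\times[0,\infty)$. We assume throughout that
\begin{gather}
a\mapsto\rho(s,a)\text{ is nonincreasing and locally absolutely continuous, for a.e. }s\in I,\label{H1}\\
\mu(s):=\intrp\rho(s,a)\,da\ge\mu_{\min}>0\quad\text{for a.e. }s\in I,\label{H2}\\
\intrp a\,r(a)\,da<\infty,\quad\text{where }r(a):=\|\rho(\cdot,a)\|_\infty,\label{H3}\\
z_p\in W^{1,\infty}(-\infty,0;V).\label{H4}
\end{gather}
Following \cite{MS}, we set $\phi=z_p(0)$ and, for $\e\ge0$,
\[
\varphi(s,a)=\int_a^\infty\rho(s,b)\,db,\qquad
\mu_1(s)=\intrp a\rho\,da=\intrp\varphi\,da,\qquad
\kappa_\e=\intrp\bigl(z_p(-\e a),\varphi(\cdot,a)\bigr)\,da.
\]
We have $\varphi(s,a)\le\bar r(a):=\int_a^\infty r$, and both $(1+a)r$ and $\bar r$ are integrable. In particular $\mu$ and $\mu_1$ are bounded. Since $\varphi(s,a)\ge\mu_{\min}-r(0)a$, we also have $\mu_1\ge\mu_{\min}^2/(2r(0))>0$. For $k=\rho$ or $k=\varphi$ we write
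\[
(k*_\e f)(s,t)=\intrp k(s,a)f(s,t-\e a)\,da .
\]

We shall use the compactness of $V\subset H$ and the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|v'\|^2\le c_L\|v\|\,\|v\|_V,\qquad \|v\|_{C^1(\bar I)}\le c_L\|v\|^{1/4}\|v\|_V^{3/4},\qquad v\in V.
\end{equation}
By the second one, $\Phi:V\to\R$ and $A:V\to V^*$ are Lipschitz continuous on bounded sets. The letter $C$ stands for positive constants which may depend on $\rho,L,z_p$, but \emph{never on $\e$ or on time}. Constants $C_T$ may also depend on $T$. The variable $s$ is usually omitted.

\subsection{Steady states and limiting problem}

A steady state is a function $Z\in V$ with $AZ=0$. We need only the following facts about steady states and the energy $\Phi$.

\begin{prop}\label{propSS}
(i) Up to additive constants, there are finitely many steady states.

(ii) There is $\eta>0$ with the following property. If $Z\in V$ and $\Phi(Z)<\eta$, then $Z'(0)\ne0$. If moreover $Z$ is a steady state, then $Z'\equiv1$ or $Z'\equiv-1$.
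\end{prop}

Formally, \eqref{P} becomes for $\e=0$ the gradient flow
\begin{equation}\label{P0}
\mu_1\dt z_0+Az_0=0\ \text{ in $V^*$ for a.e. }t>0,\qquad z_0(0)=\phi.
\end{equation}
As in \cite{MS}, solutions are sought in $H^1(0,T;H)\cap L^2(0,T;V)$ for all $T>0$. The next result will come out of the proofs of the theorems.

\begin{prop}\label{propLim}
(i) Problem \eqref{P0} has exactly one solution $z_0$.

(ii) As $t\to\infty$, $z_0(t)$ converges in $H^2(I)$ to a steady state $Z_0$, and $(Z_0,\mu_1)=\kappa_0$.
\end{prop}

\subsection{Main results}

\begin{thm}\label{thm1}
Assume \eqref{H1}--\eqref{H4}. There is $\e_0>0$, determined by $\mu_{\min}$ and $L$ alone, with the following properties.

\smallskip
(i) For each $\e\in(0,\e_0]$, problem \eqref{P} has exactly one solution $z_\e\in L^\infty(\R;H^2(I))$.

\smallskip
(ii) For each $T>0$, the map $\e\mapsto z_\e$ is locally Lipschitz continuous from $(0,\e_0]$ to $C([0,T];H^2(I))$.

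\smallskip
(iii) For each $\e\in(0,\e_0]$, $z_\e(t)$ converges in $H^2(I)$, as $t\to\infty$, to a steady state $Z_\e$, and $(Z_\e,\mu_1)=\kappa_\e$.

\smallskip
(iv) The sets $\{\e;\ Z'_\e\equiv1\}$ and $\{\e;\ Z'_\e\equiv-1\}$ are relatively open in $(0,\e_0]$.
\end{thm}

\begin{thm}\label{thm2}
Assume \eqref{H1}--\eqref{H4}.

\smallskip
(i) Let $T>0$. As $\e\to0$, $z_\e$ tends to $z_0$ strongly in $C([0,T];C^1(\bar I))$ and in $L^2(0,T;H^2(I))$, weakly in $H^1(0,T;L^2(I))$, and weakly-$*$ in $L^\infty(0,T;H^2(I))$.

\smallskip
(ii) If $Z_0'\equiv1$ or $Z_0'\equiv-1$, then $Z_\e'\equiv Z_0'$ for all sufficiently small $\e>0$.
\end{thm}

\begin{rem}
(i) These statements contain Theorems 1 and 2 of \cite{MS}. There \eqref{H2}--\eqref{H4} are assumed, together with $0\le\rho\in W^{1,1}(0,\infty;L^\infty(I))$ and $\da\rho\le0$, which imply \eqref{H1} and the boundedness of $\rho$. We do not need the further hypotheses
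\[
\rho\in (L^1\cap L^\infty)(0,\infty;H^2(I)),\qquad
\intrp a^{3/2}\|\rho(\cdot,a)\|\,da<\infty,\qquad
\int_I\intrp\frac{\rho^2}{|\da\rho|}\,da\,ds<\infty,
\]
the last of which is used in \cite{MS} for the convergence in $L^2(0,T;H^2(I))$ and for Theorem~\ref{thm2}(ii). In addition, $\e_0$ is here independent of $z_p$, and Lipschitz continuity in $\e$ replaces $1/4$-H\"older continuity. A rate for Theorem~\ref{thm2}(i) is given in \eqref{rate}.

(ii) The solution $z_\e$ may jump at $t=0$. We always take $z_\e(0)$ to be its limit from the right.

(iii) The paper \cite{MS} also classifies the steady states explicitly and proves $L^p$ regularity in time for $z_0$. These results are not part of the two theorems, and we neither use nor reprove them.
\end{rem}

\subsection{Organisation and main ideas of the proofs}\label{SecIdeas}

Section~\ref{SecSS} proves Proposition~\ref{propSS}. Finiteness comes from the analyticity of a shooting map. This use of analyticity is classical; see \cite{BM} for general results of this kind.

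The first simplification is in Sections~\ref{SecRes} and~\ref{SecEx}. Since $F''\ge-4$, the nonlinear operator $\mu+\e A$ is strongly monotone for small $\e$. Its inverse $J_\e$ is globally Lipschitz continuous on $H$, uniformly in $\e$, and \eqref{P} reads
\[
z=J_\e(\rho*_\e z).
\]
One estimate for $J_\e$ gives global existence, uniqueness, time regularity and, in Section~\ref{SecCont}, the dependence on $\e$. This is a nonlinear version of the fixed point argument of \cite{MO2}. Monotonicity methods for Volterra equations with scalar kernels are much older; see \cite{CN,Gr}.

In Section~\ref{SecEn} we estimate the energy, a history functional of the type used in viscoelasticity \cite{Da}. Its dissipation and the resulting bound for $\dt z_\e$ come from \cite{MO2,MS}. Bounding the initial energy by comparison with $\phi$ is an idea of \cite{MO2}; here it also gives in one line the estimate of the initial jump found in \cite{MS}. We then gather these bounds into the single inequality \eqref{window}. It shows that $Az_\e$ is bounded in $L^2(0,\infty;H)$ with no coercivity condition on $\rho$.

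The second simplification is to work with the time average $y_\e=\mu_1^{-1}\,\varphi*_\e z_\e$. Its integral against $\mu_1$ is the conserved quantity discovered in \cite{MS}. In Section~\ref{SecUnif} we show that the function $y_\e$ itself is uniformly close to $z_\e$ in $H$ and satisfies
\[
\mu_1\dt y_\e+Az_\e=0 .
\]
For $\rho=e^{-a}$ one has $z_\e=(1+\e A)^{-1}y_\e$, so this is exactly the Yosida approximation of \eqref{P0}. The classical Cauchy estimate for such approximations \cite[proof of Th\'eor\`eme~3.1]{Br} turns out to work for all our kernels. In Section~\ref{SecEps} it gives existence and uniqueness for \eqref{P0}, and strong convergence, at the same time.

Sections~\ref{SecConv} and~\ref{SecStab} follow the strategy of \cite{MS}, with a connected $\omega$-limit set and an energy barrier between the slopes $1$ and $-1$. We run each argument once for all $\e\in[0,\e_0]$, so the limiting problem needs no separate theory.

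\section{Steady states}\label{SecSS}

We use a standard fact on ordinary differential systems with polynomial right hand side \cite[Chapter~1]{CL}. The initial values whose solutions exist on $[0,L]$ form an open set, on which the value of the solution at $L$ is a real analytic function of the initial value.

\begin{proof}[Proof of Proposition~\ref{propSS}]
(i) Let $AZ=0$. As $v$ ranges over $V$, $v'$ ranges over $H^1(I)$. Hence $w=Z'$ is a weak, and therefore classical, solution of $w''=F'(w)$ with $w'(0)=w'(L)=0$.

Let $w_\alpha$ be the maximal solution of $w''=F'(w)$ with $w(0)=\alpha$ and $w'(0)=0$. If $\alpha>1$, then $w'_\alpha>0$ for $s>0$ as long as $w_\alpha$ exists, because $F'>0$ on $(1,\infty)$. By symmetry, only $\alpha\in[-1,1]$ can give $w_\alpha'(L)=0$. For these $\alpha$ the solution is global. Indeed $w_{\pm1}\equiv\pm1$, while for $|\alpha|<1$ the identity $F(w_\alpha)=F(\alpha)+\frac12(w_\alpha')^2>0$ confines $w_\alpha$ to $(-1,1)$. Thus $\alpha\mapsto w_\alpha'(L)$ is analytic on an open interval containing $[-1,1]$. It is positive for $\alpha>1$, so it has finitely many zeros in $[-1,1]$.

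(ii) Let $Z\in V$ with $Z'(0)=0$. Either $|Z'|\le1/2$ on $I$, and then $\Phi(Z)\ge9L/16$, or $\|Z''\|_1\ge1/2$, and then $\Phi(Z)\ge1/(8L)$. Next, $\Phi$ takes finitely many values on steady states by (i), and $\Phi(Z)=0$ only if $Z'\equiv\pm1$. Any sufficiently small $\eta$ therefore works.
\end{proof}

\section{Resolvent operator}\label{SecRes}

Since $F''\ge-4$, we have $\langle Av-Aw,v-w\rangle\ge\|(v-w)''\|^2-4\|(v-w)'\|^2$. With $\lambda=1+8c_L^2$, it follows from \eqref{GN} and Young's inequality that
\begin{equation}\label{mono}
\langle Av-Aw,v-w\rangle\ge\tfrac12\|v-w\|_V^2-\lambda\|v-w\|^2,\qquad v,w\in V.
\end{equation}
We fix
\[
\e_0=\mu_{\min}/(2\lambda),
\]
and from now on $0<\e\le\e_0$ unless otherwise stated.

\begin{prop}\label{propRes}
For each $g\in H$, the equation $\mu w+\e Aw=g$ has a unique solution $w=J_\e g\in V$. It minimizes $\e\Phi(w)+\frac12(\mu w,w)-(g,w)$ over $V$, and
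\begin{equation}\label{Lip}
\|J_\e g-J_\e\tilde g\|+\sqrt\e\,\|J_\e g-J_\e\tilde g\|_V\le C\|g-\tilde g\|,\qquad g,\tilde g\in H.
\end{equation}
\end{prop}

\begin{proof}
The functional is $C^1$ on $V$, with derivative $\mu w+\e Aw-g$. By \eqref{mono},
\[
\bigl\langle\mu(v-w)+\e(Av-Aw),v-w\bigr\rangle\ge\frac{\mu_{\min}}2\|v-w\|^2+\frac\e2\|v-w\|_V^2 .
\]
The functional is thus strongly convex, so it has a minimizer and no other critical point. For $d=J_\e g-J_\e\tilde g$, the same inequality gives $\mu_{\min}\|d\|^2+\e\|d\|_V^2\le2\|g-\tilde g\|\,\|d\|$, whence \eqref{Lip}.
\end{proof}

\section{Existence-uniqueness}\label{SecEx}

Since $\e\cL_\e[z]=\mu z-\rho*_\e z$, the equation in \eqref{P} is equivalent to
\begin{equation}\label{FP}
z(t)=J_\e\bigl((\rho*_\e z)(t)\bigr).
\end{equation}

\begin{prop}\label{propEx}
For each $T>0$, problem \eqref{P} on $(-\infty,T)$ has a unique solution in $L^\infty(-\infty,T;V)$. It has a representative which is Lipschitz continuous from $[0,T]$ to $V$ and satisfies \eqref{FP} for every $t\in[0,T]$.
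\end{prop}

By uniqueness, these solutions define a single function $z_\e$ on $\R$. We prove in Section~\ref{SecUnif} that it is bounded. The following lemma serves for every time derivative of a memory term in this paper.

\begin{lem}\label{lemDer}
Let $k=\rho$ or $k=\varphi$, and let $f$ be bounded and measurable on $I\times(-\infty,T)$. Then $k*_\e f$ is Lipschitz continuous from $(-\infty,T]$ to $H$ and, for a.e.~$t$,
\begin{equation}\label{der}
\dt(k*_\e f)(t)=\frac1\e\intrp\bigl(f(t)-f(t-\e a)\bigr)\,|\da k(a)|\,da.
\end{equation}
\end{lem}

\begin{proof}
Writing $k(a)=\int_a^\infty|\da k|$ and using Fubini's theorem, we get, for a.e.~$s$,
\[
(k*_\e f)(t)=\frac1\e\intrp|\da k(a)|\int_{t-\e a}^tf(\tau)\,d\tau\,da .
\]
The increment of the inner integral between $t_1$ and $t_2$ is $\int_{t_1}^{t_2}(f(t)-f(t-\e a))\,dt$. A second use of Fubini's theorem gives \eqref{der} in integrated form. The right hand side of \eqref{der} is bounded by $2\e^{-1}\sup k\,\sup|f|$.
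\end{proof}

\begin{proof}[Proof of Proposition~\ref{propEx}]
Extend each $z\in L^\infty(0,T;V)$ by $z_p$ for $t<0$, and let $\mathcal Tz(t)$ be the right hand side of \eqref{FP}. By Lemma~\ref{lemDer} and \eqref{Lip}, $\mathcal Tz$ is Lipschitz continuous from $[0,T]$ to $V$. Two functions with the same past satisfy
\begin{equation}\label{Volt}
\|\rho*_\e(z-\tilde z)(t)\|\le\frac{r(0)}\e\int_0^t\|z-\tilde z\|\,d\tau .
\end{equation}
Hence $\|\mathcal Tz(t)-\mathcal T\tilde z(t)\|_V\le C\e^{-3/2}\int_0^t\|z-\tilde z\|_V\,d\tau$. For large $\gamma$, the map $\mathcal T$ is therefore a contraction of the whole space $L^\infty(0,T;V)$ with the norm $\operatorname{ess\,sup}_te^{-\gamma t}\|z(t)\|_V$. Its fixed point $z$ is the unique solution, and $\mathcal Tz$ is the required representative.
\end{proof}

\section{Energy estimates}\label{SecEn}

For $t\ge0$ and $a>0$, define
\[
u_\e(t,a)=z_\e(t)-z_\e(t-\e a),\qquad
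G_\e(t)=\frac1{2\e}\int_I\intrp u_\e^2\rho\,da\,ds,\qquad
E_\e(t)=\Phi(z_\e(t))+G_\e(t).
\]

\begin{prop}\label{propEn}
The function $E_\e$ is nonincreasing on $[0,\infty)$, and
\begin{equation}\label{En}
E_\e(0)\le C,\qquad \|z_\e(0)-\phi\|\le C\sqrt\e,\qquad \intrp\|\dt z_\e\|^2dt\le C .
\end{equation}
\end{prop}

\begin{prop}\label{propU}
For all $t\ge0$ and $a>0$,
\begin{equation}\label{U}
\|u_\e(t,a)\|\le C\sqrt{\e(1+a)},\qquad \|u_\e(\cdot,a)\|_{L^2(0,\infty;H)}\le C\e(1+a).
\end{equation}
For fixed $\e$ and $a$, we have $\|u_\e(t,a)\|\to0$ as $t\to\infty$. Moreover,
\begin{equation}\label{AL2}
\|Az_\e\|_{L^2(0,\infty;H)}\le C.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{propEn}]
We drop the index $\e$ and put $g=\rho*_\e z$.

\smallskip
\textbf{Step 1.} \textit{Initial values.} Expanding the square in \eqref{Et} gives
\begin{equation}\label{expand}
\cE_t(w)=\Phi(w)+\frac1{2\e}\int_I\bigl(\mu w^2-2g(t)w+(\rho*_\e z^2)(t)\bigr)ds .
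\end{equation}
By Proposition~\ref{propRes}, $z(0)$ minimizes $\cE_0$. By \eqref{H4}, $\|\phi-z_p(-\tau)\|\le C\min(1,\tau)\le C\sqrt\tau$ for $\tau>0$. Therefore
\[
E(0)=\cE_0(z(0))\le\cE_0(\phi)\le\Phi(\phi)+C\intrp a\,r(a)\,da\le C .
\]
Now integrate the inequality $(z(0)-\phi)^2\le2(z(0)-z_p(-\e a))^2+2(\phi-z_p(-\e a))^2$ against $\rho\,da\,ds$. As $\Phi\ge0$, we obtain
\[
\mu_{\min}\|z(0)-\phi\|^2\le4\e\bigl(\cE_0(z(0))+\cE_0(\phi)\bigr)\le C\e .
\]

\textbf{Step 2.} \textit{Dissipation.} By \eqref{expand}, Proposition~\ref{propEx} and Lemma~\ref{lemDer}, $E(t)=\cE_t(z(t))$ is locally Lipschitz continuous on $[0,\infty)$. For a.e.~$t$,
\[
\frac{dE}{dt}=\frac1\e\langle\e Az+\mu z-g,\dt z\rangle+\frac1{2\e}\int_I\bigl(\dt(\rho*_\e z^2)-2z\,\dt g\bigr)ds .
\]
The first term vanishes by \eqref{FP}. In the second we apply \eqref{der} to $z^2$ and to $z$, and use $X^2-Y^2-2X(X-Y)=-(X-Y)^2$. This gives
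\[
\frac{dE}{dt}=-\frac1{2\e^2}\int_I\intrp u^2|\da\rho|\,da\,ds\le0 .
\]
On the other hand, \eqref{Lip} applied to difference quotients of $z=J_\e g$ yields $\|\dt z\|\le C\|\dt g\|$. By \eqref{der} and the Cauchy--Schwarz inequality,
\[
\|\dt g\|^2\le\frac{r(0)}{\e^2}\int_I\intrp u^2|\da\rho|\,da\,ds=-2r(0)\frac{dE}{dt}.
\]
Since $E\ge0$, integration in time gives the last bound in \eqref{En}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propU}]
We spread the initial jump over a time interval of length $\e$. Set
\[
h=\|\dt z_\e\|\ \text{ on }(0,\infty),\qquad h=C\bigl(\e^{-1/2}\mathbf 1_{(-\e,0)}+\mathbf 1_{(-1,0)}\bigr)\ \text{ on }(-\infty,0).
\]
By \eqref{En}, $h$ is bounded in $L^2(\R)$ uniformly in $\e$. If the constant in its definition is large enough, then
\begin{equation}\label{window}
\|u_\e(t,a)\|\le\int_{t-\e(1+a)}^th(\tau)\,d\tau,\qquad t\ge0,\ a>0.
\end{equation}
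This is clear when $\e a\le t$. When $\e a>t$, the interval of integration contains $(0,t)$, $(-\e,0)$ and $(t-\e a,0)$, while passing through $z_\e(0)$ and $\phi$ gives
\[
\|u_\e(t,a)\|\le\int_0^t\|\dt z_\e\|\,d\tau+C\sqrt\e+C\min(1,\e a-t).
\]
So \eqref{window} holds in both cases.

The right hand side of \eqref{window} is at most $\sqrt{\e(1+a)}\,\|h\|_{L^2(t-\e(1+a),t)}$. This proves the first bound in \eqref{U} and the decay as $t\to\infty$. It is also the convolution of $h$ with $\mathbf 1_{(0,\e(1+a))}$, so Young's inequality proves the second bound. Finally $\|Az_\e(t)\|\le\e^{-1}\intrp r(a)\|u_\e(t,a)\|\,da$ by \eqref{P}. Minkowski's inequality then bounds the left hand side of \eqref{AL2} by $C\intrp(1+a)r(a)\,da$.
\end{proof}

\section{The time average and uniform bounds (proof of Theorem~\ref{thm1}(i))}\label{SecUnif}

Set
\[
y_\e=\frac{\varphi*_\e z_\e}{\mu_1},\qquad
\theta_\e=\sqrt\e+\intrp\bar r(a)\min\bigl\{1,\sqrt{\e(1+a)}\bigr\}\,da .
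\]
Note that $\theta_\e\le C$, and that $\theta_\e\to0$ as $\e\to0$ by dominated convergence. Theorem~\ref{thm1}(i) follows from Proposition~\ref{propEx} and the first bound in \eqref{bounds} below.

\begin{prop}\label{propY}
The function $y_\e$ is locally Lipschitz continuous from $[0,\infty)$ to $H$, and
\begin{equation}\label{Y}
\mu_1\dt y_\e+Az_\e=0\ \text{ for a.e. }t>0,\qquad (y_\e(t),\mu_1)=\kappa_\e\ \text{ for all }t\ge0.
\end{equation}
Moreover, for all $t\ge0$,
\begin{equation}\label{bounds}
\|z_\e(t)\|_V\le C,\qquad \|z_\e(t)-y_\e(t)\|\le C\theta_\e,\qquad \|y_\e(0)-\phi\|\le C\theta_\e .
\end{equation}
\end{prop}

\begin{proof}
As $|\da\varphi|=\rho$, Lemma~\ref{lemDer} gives the Lipschitz continuity and $\mu_1\dt y_\e=\cL_\e[z_\e]=-Az_\e$. Since $\langle Az_\e,1\rangle=0$ and $(y_\e(0),\mu_1)=\kappa_\e$, we get \eqref{Y}. Next, $\mu_1(z_\e-y_\e)=\intrp\varphi\,u_\e\,da$, so that
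\begin{equation}\label{zy}
\|z_\e(t)-y_\e(t)\|\le C\intrp\bar r(a)\|u_\e(t,a)\|\,da .
\end{equation}

The bound $\Phi(z_\e(t))\le C$ controls $\|z_\e'(t)\|$ and $\|z_\e''(t)\|$. Also, every $v\in V$ satisfies $\|v\|_\infty\le\|v'\|_1+|(v,\mu_1)|/\|\mu_1\|_1$. By \eqref{Y}, it follows that
\[
\|z_\e(t)\|_V\le C+C|(z_\e(t),\mu_1)|\le C+C\|z_\e(t)-y_\e(t)\|,\qquad t\ge0.
\]
Fix $T>0$ and let $M=1+\sup_{t\le T}\|z_\e(t)\|_V$, which is finite. For $0\le t\le T$ we have $\|u_\e(t,a)\|\le2M$, as well as \eqref{U}. Inserting these bounds in \eqref{zy} and dividing by $M$, we find
\[
1\le\frac CM+C\intrp\bar r(a)\min\Bigl\{1,\frac{\sqrt{\e_0(1+a)}}M\Bigr\}\,da .
\]
As a function of $M$, the right hand side is independent of $\e$ and $T$, and it tends to $0$ as $M\to\infty$. Hence $M\le C$, which is the first bound in \eqref{bounds}. The second now follows from \eqref{zy} and \eqref{U}, and the third from the second and \eqref{En}.
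\end{proof}

\section{Lipschitz continuity with respect to $\e$ (proof of Theorem~\ref{thm1}(ii))}\label{SecCont}

The assertion is contained in the following estimate.

\begin{prop}\label{propCont}
For $0<\e<\delta\le\e_0$ and $t\ge0$, we have $\|z_\delta(t)-z_\e(t)\|_V\le C\e^{-3/2}e^{Ct/\e}(\delta-\e)$.
\end{prop}

\begin{proof}
The equation for $z_\delta$ can be written
\[
z_\delta=J_\e(\rho*_\e z_\delta+R),\qquad R=\rho*_\delta z_\delta-\rho*_\e z_\delta+(\delta-\e)\cL_\delta[z_\delta].
\]
For fixed $s$, the operators $\rho*_\delta$ and $\rho*_\e$ are convolutions in time with $\delta^{-1}\rho(\tau/\delta)$ and $\e^{-1}\rho(\tau/\e)$. Both kernels have integral $\mu$. By \eqref{H1}, both are at least $\delta^{-1}\rho(\tau/\e)$, whose integral is $\mu\e/\delta$. Their distance in $L^1(0,\infty)$ is thus at most $2\mu(1-\e/\delta)$. Since $|z_\delta|\le C$ and $|\cL_\delta[z_\delta]|\le C/\delta$ by \eqref{bounds}, we get $\|R(t)\|\le C(\delta-\e)/\delta$. By \eqref{Lip} and \eqref{Volt}, $d=z_\delta-z_\e$ satisfies
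\[
\|d(t)\|+\sqrt\e\,\|d(t)\|_V\le C\,\frac{\delta-\e}\delta+\frac C\e\int_0^t\|d\|\,d\tau ,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\section{Convergence as $\e\to0$ (proof of Proposition~\ref{propLim}(i) and Theorem~\ref{thm2}(i))}\label{SecEps}

Both results rest on one comparison lemma.

\begin{lem}\label{lemComp}
Let $v,w\in L^2(0,T;V)$, $Y\in H^1(0,T;H)$ and $\theta\ge0$. Assume that $\|Y(0)\|\le\theta$ and that, a.e.~in $(0,T)$,
\[
\mu_1\dt Y+Av-Aw=0,\qquad \|v-w-Y\|\le\theta .
\]
Then
\[
\|v-w\|_{L^\infty(0,T;H)}^2+\|v-w\|_{L^2(0,T;V)}^2\le C_T\,\theta\bigl(\theta+\|Av-Aw\|_{L^1(0,T;H)}\bigr).
\]
\end{lem}

\begin{proof}
Put $d=v-w$ and $f=Av-Aw\in L^2(0,T;H)$. By \eqref{mono},
\[
\frac12\frac d{dt}(\mu_1Y,Y)=-(f,d)+(f,d-Y)\le-\frac12\|d\|_V^2+\lambda\|d\|^2+\theta\|f\| .
\]
Since $\|d\|^2\le C(\mu_1Y,Y)+2\theta^2$, the result follows from Gronwall's lemma.
\end{proof}

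\begin{proof}[Proof of Proposition~\ref{propLim}(i) and Theorem~\ref{thm2}(i)]
Uniqueness for \eqref{P0} is the case $\theta=0$, $Y=v-w$ of the lemma.

Next apply the lemma with $v=z_\e$, $w=z_\delta$, $Y=y_\e-y_\delta$ and $\theta=C(\theta_\e+\theta_\delta)$, as Proposition~\ref{propY} allows. In view of \eqref{AL2}, the family $(z_\e)$ is Cauchy in $C([0,T];H)\cap L^2(0,T;V)$ as $\e\to0$, for every $T$. Its limit $z_0$ satisfies
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|z_\e(t)-z_0(t)\|^2+\int_0^T\|z_\e-z_0\|_V^2\,dt\le C_T\,\theta_\e .
\end{equation}
By \eqref{En} and \eqref{bounds}, the convergence is also weak in $H^1(0,T;H)$ and weak-$*$ in $L^\infty(0,T;V)$, and
\begin{equation}\label{z0}
z_0(0)=\phi,\qquad \sup_{t\ge0}\|z_0(t)\|_V\le C,\qquad \intrp\|\dt z_0\|^2dt\le C.
\end{equation}
Convergence in $C([0,T];C^1(\bar I))$ then follows from \eqref{GN}. Finally, $y_\e\to z_0$ in $C([0,T];H)$ by \eqref{bounds}, and $Az_\e\to Az_0$ in $L^2(0,T;V^*)$ because $A$ is Lipschitz continuous on bounded sets. Passing to the limit in \eqref{Y} in the sense of $V^*$-valued distributions, we see that $z_0$ solves \eqref{P0}.
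\end{proof}

\section{Convergence as $t\to\infty$ (proof of Theorem~\ref{thm1}(iii) and Proposition~\ref{propLim}(ii))}\label{SecConv}

From now on we allow $\e=0$, with $G_0=0$ and $E_0(t)=\Phi(z_0(t))$. For $T>0$ we define the averaged energy
\[
\bar E_\e(T)=\int_T^{T+1}E_\e(t)\,dt .
\]

\begin{lem}\label{lemAv}
For each $T>0$, the function $\e\mapsto\bar E_\e(T)$ is continuous on $[0,\e_0]$, and
\begin{equation}\label{trap}
\Phi(z_\e(t))\le\bar E_\e(T),\qquad t\ge T+1,\quad 0\le\e\le\e_0 .
\end{equation}
\end{lem}

\begin{proof}
The term $\int_T^{T+1}\Phi(z_\e)\,dt$ is continuous in $\e\in[0,\e_0]$, by Proposition~\ref{propCont}, \eqref{rate} and the uniform bound in $V$. We turn to $G_\e$. If $\e\to\delta>0$, then $u_\e(t,a)\to u_\delta(t,a)$ in $V$ whenever $a\ne t/\delta$, by Proposition~\ref{propCont} and the continuity of $z_\delta$ on $\R\setminus\{0\}$. Since $|u_\e|\le C$, dominated convergence gives $\int_T^{T+1}G_\e\to\int_T^{T+1}G_\delta$. If $\e\to0$, the two bounds in \eqref{U} and dominated convergence give
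\[
\int_T^{T+1}G_\e\,dt\le C\intrp(1+a)\,r(a)\min\{1,\e(1+a)\}\,da\longrightarrow0 .
\]

For $\e>0$, \eqref{trap} holds because $E_\e$ is nonincreasing. As $\e\to0$, $z_\e(t)$ tends to $z_0(t)$ in $C^1(\bar I)$ and weakly in $V$. Hence $\Phi(z_0(t))\le\liminf\Phi(z_\e(t))\le\bar E_0(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(iii) and Proposition~\ref{propLim}(ii)]
Fix $\e\in[0,\e_0]$ and write $z=z_\e$. This function is bounded in $V$, and
\begin{equation}\label{facts}
\dt z,\ Az\in L^2(0,\infty;H),\qquad \lim_{t\to\infty}(z(t),\mu_1)=\kappa_\e,\qquad \lim_{t\to\infty}G_\e(t)=0 .
\end{equation}
For $\e=0$ this follows from \eqref{P0}, \eqref{z0} and $\langle Az,1\rangle=0$. For $\e>0$ the first assertion is given by \eqref{En} and \eqref{AL2}. The two limits follow by dominated convergence from $\|u_\e(t,a)\|\to0$, using \eqref{Y} and \eqref{zy} for the first of them.

\smallskip
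\textbf{Step 1.} \textit{Convergence in $H$.} The curve $z:[0,\infty)\to H$ is continuous and has relatively compact range. Its $\omega$-limit set $\bigcap_n\overline{z([n,\infty))}$ is a decreasing intersection of nonempty compact connected sets, so it is nonempty and connected.

Let $Z$ belong to this set, with $z(t_n)\to Z$ in $H$ and $t_n\to\infty$. Since $Az\in L^2(0,\infty;H)$, there are $\tau_n\in(t_n,t_n+1)$ with $\|Az(\tau_n)\|\to0$. Since $\dt z\in L^2(0,\infty;H)$, we still have $z(\tau_n)\to Z$ in $H$. By \eqref{mono}, $(z(\tau_n))$ is then a Cauchy sequence in $V$, so that $Z\in V$ and $AZ=0$. Also $(Z,\mu_1)=\kappa_\e$, which fixes the additive constant. By Proposition~\ref{propSS}(i) there are finitely many such $Z$. The $\omega$-limit set is therefore a single steady state $Z_\e$. Thus $z(t)\to Z_\e$ in $H$, and hence in $C^1(\bar I)$ and weakly in $V$.

\smallskip
\textbf{Step 2.} \textit{Convergence in $V$.} By \eqref{mono}, for a.e.~$t>0$,
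\[
\tfrac12\|z(t)-Z_\e\|_V^2\le\|Az(t)\|\,\|z(t)-Z_\e\|+\lambda\|z(t)-Z_\e\|^2 .
\]
Hence $\int_T^{T+1}\|z-Z_\e\|_V^2\,dt\to0$ as $T\to\infty$. Together with \eqref{facts}, this gives
\begin{equation}\label{limE}
\lim_{T\to\infty}\bar E_\e(T)=\Phi(Z_\e).
\end{equation}
By \eqref{trap}, $\limsup_{t\to\infty}\Phi(z(t))\le\Phi(Z_\e)$. Because of the convergence in $C^1(\bar I)$, this means that $\limsup_{t\to\infty}\|z''(t)\|\le\|Z_\e''\|$. The weak convergence of $z''(t)$ to $Z_\e''$ in $H$ is therefore strong.
\end{proof}

\section{Stability of affine limits with respect to $\e$ (proof of Theorems~\ref{thm1}(iv) and~\ref{thm2}(ii))}\label{SecStab}

Both assertions are contained in the following one.

\begin{prop}
The sets $\{\e\in[0,\e_0];\ Z_\e'\equiv1\}$ and $\{\e\in[0,\e_0];\ Z_\e'\equiv-1\}$ are relatively open in $[0,\e_0]$.
\end{prop}

\begin{proof}
By symmetry we consider only the first set. Let $\delta$ belong to it, and let $\eta$ be given by Proposition~\ref{propSS}(ii). We have $\Phi(Z_\delta)=0$ and $z_\delta'(0,t)\to1$ as $t\to\infty$. By \eqref{limE}, we can choose $T>0$ such that the inequalities
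\[
\bar E_\e(T)<\eta,\qquad z_\e'(0,T+1)>0
\]
hold for $\e=\delta$. They persist for all $\e\in[0,\e_0]$ close to $\delta$, by Lemma~\ref{lemAv} and Theorems~\ref{thm1}(ii) and~\ref{thm2}(i).

Fix such an $\e$. By \eqref{trap} and Proposition~\ref{propSS}(ii), the continuous function $t\mapsto z_\e'(0,t)$ does not vanish on $[T+1,\infty)$, so it stays positive. Letting $t\to\infty$, we obtain $Z_\e'(0)\ge0$ and $\Phi(Z_\e)\le\bar E_\e(T)<\eta$. Proposition~\ref{propSS}(ii) now gives $Z_\e'\equiv1$.
\end{proof}

\end{document}
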